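\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\Linf}{L^\infty}
\newcommand{\ot}{\otimes}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ww}{\mathds{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title[Idempotent states and expected subalgebras]{Idempotent states and expected invariant subalgebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Locally compact quantum group, idempotent state, conditional expectation, completely positive multiplier}
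\subjclass[2010]{Primary 46L65, Secondary 43A05, 46L30}

\begin{abstract}
We give a short proof of the Salmi--Skalski correspondence between idempotent states and expected invariant subalgebras, for an arbitrary locally compact quantum group. No earlier result on idempotent states or multipliers is assumed. In particular, we include a direct proof of Daws' theorem on completely positive multipliers.
\end{abstract}

\maketitle

An idempotent probability measure on a locally compact group is the Haar measure of a compact subgroup, and convolution with it is a conditional expectation onto the functions constant on cosets. For quantum groups the subgroup may be missing, but the algebra of `functions on cosets' survives and determines the idempotent state. This was shown by Franz and Skalski for coamenable compact quantum groups \cite{FS}, and by Salmi and Skalski first for unimodular coamenable locally compact quantum groups \cite{SS1} and then in general \cite{SS2}.

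The purpose of this note is to give a simpler proof of the general result, Theorem~1 of \cite{SS2}. The terminology is recalled in Section~\ref{sec:background}.

\begin{theorem}\label{main}
For every locally compact quantum group $\G$ the following five sets are in natural bijection:
\begin{enumerate}
\item the idempotent states on $C_0^u(\G)$;
\item the expected C*-subalgebras of $C_0(\G)$ which are right invariant;
\item the expected von Neumann subalgebras of $\Linf(\G)$ which are right invariant;
\item the expected C*-subalgebras of $C_0(\G)$ which are left invariant;
\item the expected von Neumann subalgebras of $\Linf(\G)$ which are left invariant.
\end{enumerate}
The algebras attached to a state $\omega$ are the ranges of the convolution operators $L_\omega$ and $R_\omega$.
\end{theorem}

Each direction of the correspondence has one substantial step. In passing from states to subalgebras it is the following statement, whose main point is that a \emph{left} convolution operator preserves the \emph{right} Haar weight.

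\begin{theorem}[\cite{SS2}]\label{weights}
If $\omega$ is an idempotent state, then $L_\omega$ is a normal conditional expectation, and $\phi\circ L_\omega=\phi$ and $\psi\circ L_\omega=\psi$ on $\Linf(\G)_+$.
\end{theorem}

In \cite{SS2} the equality for $\psi$ is obtained by moving the unbounded operator $\delta^{1/2}$ through $L_\omega$ by analytic continuation, and the expectation property by a separate computation taken from \cite{SS1}. We observe instead that $L_\nu\circ L_\omega=L_\nu$ for a normal state $\nu$ on whose support $\delta^{-1}$ is bounded. Since $L_\nu$ merely rescales each Haar weight, $L_\omega$ must preserve both. The expectation property then follows from the Schwarz inequality.

In the opposite direction one has to produce a functional on the universal algebra from a map on the reduced one. For this \cite{SS2} quotes the main theorem of Daws' paper \cite{Da}.

\begin{theorem}[\cite{Da}]\label{multipliers}
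Let $T$ be a normal completely positive map on $\Linf(\G)$ with $\Delta\circ T=(T\ot\id)\circ\Delta$. Then $T=L_\mu$ for a positive functional $\mu$ on $C_0^u(\G)$.
\end{theorem}

We prove this as well. Daws extends $T$ to $B(L^2(\G))$ by the method of Junge, Neufang and Ruan \cite{JNR}, dilates the extension, constructs an isometric corepresentation and then shows that it is unitary. We dilate $T$ itself. The dilation space splits as a tensor product, and the required corepresentation appears as a product of two unitaries. Thus neither the extension nor a proof of unitarity is needed.

As in \cite{SS2}, only one Haar weight is used in passing from subalgebras to states, which has the following consequence.

\begin{corollary}\label{cor}
For right-invariant C*-subalgebras of $C_0(\G)$, and for right-invariant von Neumann subalgebras of $\Linf(\G)$, being $\psi$-expected is equivalent to being expected.
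\end{corollary}

The bijection between (i) and (iii) was also found by Kasprzak and Khosravi \cite{KK}. That paper and \cite{FK} give further descriptions of idempotent states, by integrable coideals and by group-like projections. Both rely on the results of Salmi and Skalski for the basic properties of idempotent states.

Several of our ingredients are borrowed. Lemma~\ref{constant} is a variant of the `invariants are constant' computations in Section~3 of \cite{Da}. The connectedness argument showing that $L_\omega$ fixes $\delta^{it}$ is from \cite{SS2}. The invariance of $\phi$ under $L_\omega$ is due to \cite{KNR}, and the fact that a faithful unital completely positive idempotent is a conditional expectation goes back to Choi and Effros \cite{CE}. Hilbert spaces of operators with inner product $s^*t$ are a device of Roberts \cite{Ro}. Finally, Proposition~\ref{back} follows the strategy of Proposition~3.3 of \cite{SS1}, phrased in terms of the $L^2$-projection, which is also used in \cite{KK} and \cite{FK}.

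\section{Notation and background}\label{sec:background}

Let $\G$ be a locally compact quantum group as defined in \cite{KV1,KV2}. We write $\Delta$ for its coproduct, $\phi$ and $\psi$ for its left and right Haar weights, $\delta$ for its modular element and $\hG$ for its dual. The algebras $C_0(\G)\subset\Linf(\G)$ act on $H=L^2(\G)$, and $L^1(\G)$ is the predual of $\Linf(\G)$. Inner products are linear in the second variable. For $\nu\in L^1(\G)$ put
\[
L_\nu=(\nu\ot\id)\circ\Delta,\qquad R_\nu=(\id\ot\nu)\circ\Delta .
\]
For $\nu\in C_0(\G)^*$ the same formulas define maps of $C_0(\G)$ into itself.

A C*-subalgebra of $C_0(\G)$ is \emph{right invariant} if it is stable under $R_\nu$ for all $\nu\in C_0(\G)^*$. For von Neumann subalgebras of $\Linf(\G)$ one takes $\nu\in L^1(\G)$, and \emph{left invariance} is defined using $L_\nu$. A conditional expectation is a norm-one projection onto a C*-subalgebra; by Tomiyama's theorem it is a completely positive bimodule map. As in \cite{SS1}, an expectation $E$ \emph{preserves} $\psi$ if $\psi(E(x))=\psi(x)$ whenever $x\ge0$ and $\psi(x)<\infty$. A subalgebra is \emph{$\psi$-expected} if it is the range of such an $E$, required to be normal in the von Neumann case. It is \emph{expected} if $E$ can be chosen to preserve $\phi$ too. The expectations given by Theorem~\ref{weights} preserve the weights on all positive elements, so our proof also covers this stricter reading of the definition.

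We now list the facts from the general theory that will be used.

The multiplicative unitary $W\in\Linf(\G)\wot\Linf(\hG)$ satisfies
\begin{equation}\label{W}
(\Delta\ot\id)(W)=W_{13}W_{23},\qquad(\id\ot\widehat\Delta)(W)=W_{13}W_{12},
\end{equation}
and its slices $(\id\ot\alpha)(W)$, $\alpha\in L^1(\hG)$, are weak$^*$-dense in $\Linf(\G)$. A \emph{representation} of $\G$ on a Hilbert space $H'$ is a unitary $X\in\Linf(\G)\wot B(H')$ with $(\Delta\ot\id)(X)=X_{13}X_{23}$. Examples are $1$, $W$ and, with $H'=\mathbb C$, the unitaries $\delta^{it}$. Only scalars $x\in\Linf(\G)$ satisfy $\Delta(x)=x\ot1$ (see \cite[Result 5.13]{KV1} or \cite[Theorem 2.1]{Da}).

Let $\Gamma\colon\mathcal N_\psi\to H_\psi$ be the GNS map of $\psi$, where $\mathcal N_\psi=\{x\in\Linf(\G):\psi(x^*x)<\infty\}$. The set $\mathcal N_\psi\cap C_0(\G)$ is norm dense in $C_0(\G)$. For $\nu\in L^1(\G)$ and $x\in\mathcal N_\psi$ we have $R_\nu(x)\in\mathcal N_\psi$ and
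\begin{equation}\label{V}
\Gamma(R_\nu(x))=V_\nu\Gamma(x),
\end{equation}
where $V_\nu=(\id\ot\nu)(V)$ is a slice of the right multiplicative unitary. The norm closure of $\{V_\nu:\nu\in L^1(\G)\}$ is a C*-algebra \cite{KV1,KV2}.

For a normal state $\nu$, the following hold on all of $\Linf(\G)_+$:
\begin{gather}
\phi\circ L_\nu=\phi,\qquad\psi\circ R_\nu=\psi,\label{invariance}\\
\psi\circ L_\nu=\nu(\delta^{-1})\,\psi\quad\text{if }\nu(\delta^{-1})<\infty.\label{modular}
\end{gather}
For \eqref{invariance} see \cite[Proposition 3.1]{KV2}. Formula \eqref{modular} is the quantum form of the identity defining the modular function of a group; see \cite[Section 7]{KV1}, and also \cite[Example 4.4]{Kr}. It is often stated only for elements of finite weight, but that version implies the one above. Indeed, it shows that the normal weight $\psi\circ L_\nu$ is semifinite. By \eqref{invariance} this weight is faithful and right invariant, so it is a multiple of $\psi$ by uniqueness of Haar weights \cite[Section 3]{VD}.

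The universal algebra $C_0^u(\G)$ of \cite{Ku} carries a coproduct $\Delta_u$ and a surjection $\Lambda$ onto $C_0(\G)$ intertwining the coproducts. We write $\mu\star\mu'=(\mu\ot\mu')\circ\Delta_u$ and call a state $\omega$ \emph{idempotent} if $\omega\star\omega=\omega$. There is a unitary $\Ww\in M(C_0^u(\G)\ot C_0(\hG))$, whose slices $(\id\ot\alpha)(\Ww)$ are dense in $C_0^u(\G)$, such that
\[
(\Lambda\ot\id)(\Ww)=W,\qquad(\Delta_u\ot\id)(\Ww)=\Ww_{13}\Ww_{23},\qquad(\id\ot\Lambda)\Delta_u(a)=\Ww^*(1\ot\Lambda(a))\Ww .
\]
Its \emph{universal property} is the following. If $\cF$ is a Hilbert space and $X\in B(\cF)\wot\Linf(\hG)$ is a unitary with $(\id\ot\widehat\Delta)(X)=X_{13}X_{12}$, then $X=(\rho\ot\id)(\Ww)$ for a nondegenerate $*$-representation $\rho$ of $C_0^u(\G)$ on $\cF$. The unitary antipodes $R$ of $\Linf(\G)$ and $R^u$ of $C_0^u(\G)$ are involutive $*$-antiautomorphisms which reverse the coproducts and satisfy $R\circ\Lambda=\Lambda\circ R^u$ and $\psi=\phi\circ R$.

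Finally, a \emph{left multiplier} will mean a normal completely positive map $T$ on $\Linf(\G)$ such that
\begin{equation}\label{covariance}
\Delta\circ T=(T\ot\id)\circ\Delta,
\end{equation}
or equivalently, such that $T$ commutes with $R_\nu$ for all $\nu\in L^1(\G)$. For a positive functional $\mu$ on $C_0^u(\G)$ put
\[
L_\mu(x)=(\mu\ot\id)\bigl(\Ww^*(1\ot x)\Ww\bigr),\qquad x\in\Linf(\G).
\]
This map is normal and completely positive, $L_\mu(1)=\|\mu\|1$, and $L_\mu\circ\Lambda=\Lambda\circ(\mu\ot\id)\circ\Delta_u$. The last formula shows that $L_\mu$ maps $C_0(\G)$ into itself and, by coassociativity, commutes there with $R_\nu$ for all $\nu\in C_0(\G)^*$. Hence $L_\mu$ is a left multiplier. The same formula gives
\begin{equation}\label{Lmu}
L_\mu\circ L_{\mu'}=L_{\mu'\star\mu},\qquad(L_\mu\ot\id)(W)=\bigl(1\ot(\mu\ot\id)(\Ww)\bigr)W .
\end{equation}
In particular $L_\mu$ determines $\mu$. The right-handed version is $R_\mu=R\circ L_{\mu\circ R^u}\circ R$, which satisfies $R_\mu\circ\Lambda=\Lambda\circ(\id\ot\mu)\circ\Delta_u$.

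\section{Proofs of the theorems}

One computation underlies both Theorem~\ref{weights} and Theorem~\ref{multipliers}.

\begin{lemma}\label{constant}
If $T$ is a left multiplier and $X,Y$ are representations of $\G$ on the same Hilbert space $H'$, then
\[
X\,(T\ot\id)(X^*Y)\,Y^*\in 1\ot B(H').
\]
\end{lemma}

\begin{proof}
Put $F=(T\ot\id)(X^*Y)$. By \eqref{covariance},
\[
(\Delta\ot\id)(F)=(T\ot\id\ot\id)(X_{23}^*X_{13}^*Y_{13}Y_{23})=X_{23}^*F_{13}Y_{23}.
\]
Hence $(\Delta\ot\id)(XFY^*)=(XFY^*)_{13}$. Every slice $x\in\Linf(\G)$ of $XFY^*$ therefore satisfies $\Delta(x)=x\ot1$, and so is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
The left multiplier $E=L_\omega$ is unital and, by \eqref{Lmu}, idempotent. Lemma~\ref{constant} with $X=1$ and $Y=\delta^{it}$ gives scalars $c_t$ such that $E(\delta^{it})=c_t\delta^{it}$. We have $c_t^2=c_t$ and $c_0=1$, and $t\mapsto c_t$ is continuous because $E$ is normal. Thus $E$ fixes every $\delta^{it}$. It then fixes their weak$^*$-closed linear span, which contains the spectral projections of $\delta$.

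Choose $n$ such that $p=\chi_{[1/n,n]}(\delta)\neq0$, and a normal state $\nu_0$ with $\nu_0(p)=1$. The normal state $\nu=\nu_0\circ E$ satisfies $\nu(p)=1$, so $c=\nu(\delta^{-1})$ lies in $[1/n,n]$. Also $\nu\circ E=\nu$, so \eqref{covariance} gives
\[
L_\nu\circ E=L_{\nu\circ E}=L_\nu .
\]
Now \eqref{invariance} and \eqref{modular} show that both weights are preserved:
\[
\phi\circ E=\phi\circ L_\nu\circ E=\phi\circ L_\nu=\phi,\qquad
c\,\psi\circ E=\psi\circ L_\nu\circ E=\psi\circ L_\nu=c\,\psi .
\]

Let $x=E(x)$. The element $y=E(x^*x)-x^*x$ is positive by the Schwarz inequality, and $\phi(y)=\phi(E(y))=\phi(0)=0$. Hence $E(x^*x)=x^*x$. By polarisation the range of $E$ is closed under products. It is also unital, self-adjoint and weak$^*$-closed, so $E$ is a norm-one projection onto a von Neumann subalgebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multipliers}]
We may assume that $T\neq0$. Let $T=v^*\pi(\cdot)v$ be the minimal Stinespring dilation. Thus $\pi$ is a normal unital representation of $\Linf(\G)$ on a Hilbert space $K$, $v\in B(H,K)$, and $\pi(\Linf(\G))vH$ is total in $K$. Put $U=(\pi\ot\id)(W)$ and
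\[
\alpha\cdot t=(\id\ot\alpha)\bigl(U(t\ot1)W^*\bigr)\in B(H,K),\qquad\alpha\in L^1(\hG),\ t\in B(H,K).
\]
The second formula in \eqref{W} holds for $U$ as well as for $W$, so
\begin{equation}\label{action}
\alpha\cdot(\beta\cdot t)=(\id\ot\beta\ot\alpha)\bigl(U_{13}U_{12}(t\ot1\ot1)W_{12}^*W_{13}^*\bigr)=\bigl((\beta\ot\alpha)\circ\widehat\Delta\bigr)\cdot t .
\end{equation}
Hence the norm closure $\cF$ of the subspace $L^1(\hG)\cdot v$ is stable under each of the bounded maps $t\mapsto\alpha\cdot t$.

We first show that $K=\cF\ot H$. Writing $\bar\alpha(y)=\overline{\alpha(y^*)}$, we have
\begin{align*}
(\alpha\cdot v)^*(\beta\cdot v)&=(\id\ot\bar\alpha\ot\beta)\bigl(W_{12}\,(T\ot\id\ot\id)(W_{12}^*W_{13})\,W_{13}^*\bigr),\\
v^*(\beta\cdot v)&=(\id\ot\beta)\bigl((T\ot\id)(W)\,W^*\bigr).
\end{align*}
Both operators are scalars, by Lemma~\ref{constant} for the pairs $(W_{12},W_{13})$ and $(1,W)$. So $\cF$, with the operator norm, is a Hilbert space whose inner product is given by $s^*t=\langle s,t\rangle1$, and $t\ot\eta\mapsto t\eta$ is an isometry from $\cF\ot H$ to $K$. Let $q$ be the projection onto the orthogonal complement of its range. Then $q(\alpha\cdot v)=0$ for all $\alpha$, so $(q\ot1)U(v\ot1)=0$. Slicing gives $q\pi(\Linf(\G))v=0$, and $q=0$ by minimality.

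We thus identify $K$ with $\cF\ot H$, so that $t\in\cF$ becomes the operator $\eta\mapsto t\ot\eta$. Since $t\mapsto v^*t$ is a bounded scalar-valued functional on $\cF$, there is $s\in\cF$ with $v^*t=s^*t$ for all $t\in\cF$. As $\cF H$ is total in $K$, this means that $v=s\in\cF$.

Now consider the unitary $UW_{23}^*$ on $\cF\ot H\ot H$. For $t\in\cF$ we have $W_{23}^*(t\ot1)=(t\ot1)W^*$, and therefore
\[
(\id\ot\id\ot\alpha)(UW_{23}^*)\,(t\ot\eta)=(\alpha\cdot t)\ot\eta,\qquad\eta\in H .
\]
All these slices act trivially on $H$. Hence $UW_{23}^*=X_{13}$ for a unitary $X\in B(\cF)\wot\Linf(\hG)$, and $(\id\ot\alpha)(X)$ is the map $t\mapsto\alpha\cdot t$. Formula \eqref{action} says precisely that $(\id\ot\widehat\Delta)(X)=X_{13}X_{12}$. By the universal property, $X=(\rho\ot\id)(\Ww)$ for a representation $\rho$ of $C_0^u(\G)$ on $\cF$. With $\mu=\langle v,\rho(\cdot)v\rangle$ we obtain
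\[
(T\ot\id)(W)=(v^*\ot1)X_{13}W_{23}(v\ot1)=\bigl(1\ot(\mu\ot\id)(\Ww)\bigr)W .
\]
By \eqref{Lmu} the normal maps $T$ and $L_\mu$ agree on the slices of $W$, so they are equal.
\end{proof}

The next proposition treats C*-subalgebras and von Neumann subalgebras together.

\begin{proposition}\label{back}
Let $\sB$ be $C_0(\G)$ or $\Linf(\G)$. Let $E$ be a $\psi$-preserving conditional expectation from $\sB$ onto a right-invariant subalgebra $\sD$, assumed normal if $\sB=\Linf(\G)$. Then $E$ is determined by $\sD$, and $E=L_\omega|_{\sB}$ for an idempotent state $\omega$.
\end{proposition}

\begin{proof}
The left ideal $\fn=\sB\cap\mathcal N_\psi$ is dense in $\sB$, in the norm or the weak$^*$ topology as appropriate. By the Schwarz inequality $E(\fn)=\sD\cap\fn$, and this set is dense in $\sD$ by continuity of $E$. Let $Q$ be the projection of $H_\psi$ onto the closure of $\Gamma(\sD\cap\fn)$. For $a\in\fn$ and $d\in\sD\cap\fn$ we have $\psi(d^*a)=\psi(E(d^*a))=\psi(d^*E(a))$, so
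\begin{equation}\label{Q}
\Gamma(E(a))=Q\Gamma(a),\qquad a\in\fn .
\end{equation}
As $\Gamma$ is injective, $\sD$ determines $E$.

By \eqref{V} and right invariance, the range of $Q$ is invariant under all $V_\nu$. These operators are dense in a C*-algebra, so $Q$ commutes with them. By \eqref{V} and \eqref{Q} this means that
\begin{equation}\label{commute}
E(R_\nu(a))=R_\nu(E(a)),\qquad a\in\fn,\ \nu\in L^1(\G).
\end{equation}

Next we extend $E$ to a normal completely positive idempotent $T$ on $\Linf(\G)$; this is needed only when $\sB=C_0(\G)$. Let $\sN$ be the weak$^*$ closure of $\sD$, and let $\kappa\colon\Linf(\G)\to B(QH_\psi)$ be the compression by $Q$. Since $QH_\psi$ is $\sN$-invariant, $\kappa|_{\sN}$ is a normal $*$-homomorphism. It is injective: if $y\in\sN$ and $\kappa(y)=0$, then $y(\sD\cap\fn)=0$, so $y\sN=0$. For $x\in\sB$ and $d\in\sD\cap\fn$, formula \eqref{Q} gives $Qx\Gamma(d)=\Gamma(E(xd))=E(x)\Gamma(d)$, that is, $\kappa(x)=\kappa(E(x))$. Hence the weak$^*$-closed algebra $\kappa(\sN)$ contains $\kappa(\sB)$, and so the whole range of $\kappa$. The map $T=(\kappa|_{\sN})^{-1}\circ\kappa$ is the desired extension.

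By \eqref{commute} and normality, $T$ is a left multiplier. Theorem~\ref{multipliers} gives $T=L_\omega$ for a positive functional $\omega$, which is non-zero because $E$ preserves $\psi$. From $T^2=T$ we get $\omega\star\omega=\omega$ by \eqref{Lmu}, and $\|\omega\|^2=\|\omega\|$ by evaluating at $1$. So $\omega$ is an idempotent state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sB$ be $C_0(\G)$ or $\Linf(\G)$, and let $\omega$ be an idempotent state. The map $L_\omega$ sends $\sB$ into itself and commutes with the relevant maps $R_\nu$. By Theorem~\ref{weights}, $L_\omega(\sB)=\sB\cap L_\omega(\Linf(\G))$ is therefore a right-invariant expected subalgebra of $\sB$. By Proposition~\ref{back} every such subalgebra arises in this way. The same proposition shows that $L_\omega(\sB)$ determines $L_\omega|_{\sB}$, hence $L_\omega$, and hence $\omega$. This gives the bijections of (i) with (ii) and with (iii).

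The unitary antipode preserves $\sB$, reverses the coproduct and exchanges $\phi$ and $\psi$. So $\sD\mapsto R(\sD)$ maps (ii) bijectively onto (iv) and (iii) onto (v), an expectation $E$ being replaced by $R\circ E\circ R$. Finally, $\omega\mapsto\omega\circ R^u$ permutes the idempotent states and $R(L_{\omega\circ R^u}(\sB))=R_\omega(\sB)$. Thus $\omega\mapsto R_\omega(\sB)$ gives the bijections of (i) with (iv) and with (v).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Proposition~\ref{back}, a $\psi$-preserving expectation onto such a subalgebra is the restriction of $L_\omega$ for an idempotent state $\omega$. By Theorem~\ref{weights} it also preserves $\phi$.
\end{proof}

\end{document}
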